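\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[2]{\medskip\noindent\textbf{Proof of #1 \ref{#2}.} }
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Travelling waves of gradient systems]{Heteroclinic Travelling Waves of
Gradient Systems with Unequal Diffusion or Intermediate Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study travelling waves of $u_t=Du_{zz}-\nabla W(u)$, $u\in\R^N$, which
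connect a global minimum $a^-$ of $W$ to a higher local minimum $a^+$.
Alikakos and Katzourakis constructed them for $D=I$ under convexity and
monotonicity assumptions. Later work needs only that $a^-$ be the sole
critical point below the level of $a^+$, but still takes $D=I$. We go beyond
each of these two restrictions. For an arbitrary diffusion matrix, where the
weighted action is not available, we prove that the wave exists unless a
nonconstant bounded steady state issues from $a^-$. For $N=2$ it exists
whenever the system has no stable nonconstant steady state. For $D=I$ and
$W\in C^1$ we allow further critical points, provided their lowest Hessian
eigenvalue is less than $-(c^*)^2/4$, where $c^*$ is the variational speed.
The constant $1/4$ is optimal. In particular, a Morse potential with exactly
two local minima may have no wave connecting them, although they are always
joined by a chain of waves with a common speed.
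\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a potential on $\R^N$ with a local minimum $a^+$ and a global
minimum $a^-$, where $W(a^+)=0$ and $W(a^-)=-m<0$. Let $D$ be a symmetric
positive definite matrix. We look for $c>0$ and $U\in[C^2(\R)]^N$ such that
\begin{equation}\label{problem}
\left\{\begin{array}{l}
DU''+cU'=\nabla W(U),\\
U(\pm\infty)=a^\pm .
\end{array}\right.
\end{equation}
Then $u(z,t)=U(z-ct)$ is a \emph{heteroclinic travelling wave} of
\begin{equation}\label{pde}
u_t=Du_{zz}-\nabla W(u).
\end{equation}
In mechanical terms, a particle of anisotropic mass $D$ leaves the highest
summit of $-W$, and the friction $c$ has to be tuned so that it comes to rest
on a lower summit. We write
\[
\K:=\{u\in\R^N:\ \nabla W(u)=0,\ W(u)<0\},
\]
and we call \emph{steady state} a bounded solution of $DV''=\nabla W(V)$ on
$\R$.

Alikakos and Katzourakis \cite{AK} solved \eqref{problem} for $D=I$ and
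$W\in C^2$. They assume that for small $\alpha>0$ the set $\{W\le\alpha\}$
consists of two convex components, and that $W$ is radially increasing near
$a^+$ and throughout the lower component. They also ask whether the
monotonicity can be relaxed. Their waves minimize the weighted action
\begin{equation}\label{action}
E_c(U)=\int_\R\Big\{\frac12|U'|^2+W(U)\Big\}e^{cx}dx,
\end{equation}
which goes back to Fife and McLeod \cite{FM}; see also Muratov \cite{Mu}.
Related existence theorems were found independently by Risler \cite{R1} and by
Lucia, Muratov and Novaga \cite{LMN}.

The closest later result is that of Chen and Liang \cite{CL}. If $D=I$,
$W\in C^2$ and $\{W<0\}$ is bounded, they obtain a wave which tends to $a^+$ at
$+\infty$ and approaches the set $\K$ at $-\infty$. This solves \eqref{problem}
when $\K=\{a^-\}$. Oliver-Bonafoux and Risler \cite{OR} allow $a^+$ to be any
critical point, but do not prescribe the state at $-\infty$. In general that
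state need not be a single point \cite{JP}. For generic potentials it is a
local minimum (Joly and Risler \cite{JR}), and the dynamics of \eqref{pde} is
then described by terraces of such waves \cite{R2}.

All these results rest on \eqref{action}, which has no analogue when the
diffusion coefficients are unequal. Monotone systems can be treated by
comparison \cite{V}. Gradient systems with potentials of a restricted shape
have been studied with the Conley index by Mischaikow \cite{Mi}, Reineck
\cite{Re} and Terman \cite{Te}.

In the present paper we extend the existence theorem in two directions.

\step{Arbitrary diffusion.} Let $\K=\{a^-\}$. Under mild conditions near
$a^\pm$ and at infinity, we prove the following alternative for every $D$:
either \eqref{problem} has a solution, or a nonconstant steady state tends to
$a^-$ at $-\infty$ (Theorem \ref{T2}). A simple inequality on $W$ excludes the
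second case for all $D$ at once (Corollary \ref{virial}). For $N=2$, the second
case forces the existence of a \emph{stable} nonconstant steady state. Hence
two-component systems without such states have a heteroclinic wave, whatever
their diffusion matrix (Theorem \ref{T3}). Theorem \ref{T2} also has a version
for general $\K$, whose hypothesis on steady states cannot be dropped
(Proposition \ref{walker}).

\step{Intermediate equilibria.} Let $D=I$. We assume only that $W\in C^1$ and
$\liminf_{|u|\to\infty}W\ge0$. Then \eqref{problem} has a solution, with the
variational speed $c^*$ of \cite{AK}, as soon as
\begin{equation}\label{threshold}
\la_1(e)<-\tfrac14(c^*)^2\qquad\text{for all }e\in\K\setminus\{a^-\},
\end{equation}
where $\la_1(e)$ is the lowest eigenvalue of the Hessian of $W$ at $e$
(Theorem \ref{T1}). This contains the existence theorems of \cite{AK} and
\cite{CL}. One would like to replace \eqref{threshold} by $\la_1(e)<0$, so that
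every Morse potential with exactly two minima would have a wave, as it does for
$N=1$. This is false for every $N\ge2$: the constant $1/4$ cannot be lowered
at all, even if non-minimizing waves of any speed are admitted (Proposition
\ref{sharp}). What remains true without \eqref{threshold} is that the two
minima are joined by a chain of waves which all have the speed $c^*$.

\smallskip
One natural question stays open. We do not know whether the hypothesis on
steady states can be removed for general $D$ when $\K=\{a^-\}$.

We now describe the method. For $D=I$ we minimize \eqref{action} and follow
the minimizer towards $-\infty$ with the value function of the problem on a
half-line, a standard tool of discounted optimal control. Condition
\eqref{threshold} says that the linear spreading speed $2\sqrt{-\la_1(e)}$ of
$e$ exceeds $c^*$. For general $D$ we shoot from one of the minima and compare
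a degree at large $c$ with its value at small $c$. The comparison of these two
regimes is also the principle of the Conley index approach. Here no isolating
neighbourhood adapted to $W$ has to be constructed, and the minima may be
degenerate.

Sec.\ 2 collects facts on the energy and on the half-line problem. In Sec.\ 3
we determine the speed and prove existence for $D=I$. Sec.\ 4 treats arbitrary
$D$, and Sec.\ 5 the case of two components. The Appendix contains the two
counterexamples.

\section{The Energy and the Half-Line Problem}

We write $\B(a,r)$ for a closed ball. Throughout the paper we assume
\[
\tag{H1}
\begin{array}{l}
W\in C^1(\R^N),\quad W(a^+)=0,\quad W\ge0\ \text{ on }\B(a^+,r_0)
\text{ for some }r_0>0,\\[2pt]
W(a^-)=\min W=-m<0,\qquad \liminf_{|u|\to\infty}W(u)\ge0 .
\end{array}
\]
The substitution $u\mapsto D^{1/2}u$ brings the equation in \eqref{problem} to
the form
\begin{equation}\label{ode}
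U''+cMU'=\nabla W(U),\qquad M=D^{-1}.
\end{equation}
It changes none of our hypotheses, except for the radii which appear in them.
Let $0<\mu\le\nu$ be the extreme eigenvalues of $M$. The \emph{energy} of a
solution satisfies
\begin{equation}\label{energy}
H:=\tfrac12|U'|^2-W(U),\qquad H'=-c\,MU'\cdot U'\le-c\mu|U'|^2 .
\end{equation}
In the original variables, $H=\frac12DU'\cdot U'-W(U)$.

\begin{lemma}\label{ends}
\textbf{(Behaviour at infinity)} Let $U$ solve \eqref{ode}, with $c>0$, on a
closed half-line.

\noindent(i) If $U$ is bounded, then at the infinite end $U'\to0$ and $H$ has
a finite limit $H_\infty$. The limit set of $U$ is nonempty and connected, and
it consists of critical points at the level $W=-H_\infty$.

\noindent(ii) If $H$ stays between two positive constants, then $U$ is bounded.
\end{lemma}

\pf{Lemma}{ends} (i) By the equation and interpolation, $U'$ and $U''$ are
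bounded. Hence $H$ is bounded, $U'\in L^2$ by \eqref{energy}, and $U'\to0$.
Integrating \eqref{ode} over unit intervals gives $\nabla W(U)\to0$.

(ii) Again $U'\in L^2$. Let $H\ge2\eta>0$. Every unit interval far enough out
contains a point where $\frac12|U'|^2\le\eta$, and there $W(U)\le-\eta$. The set
$\{W\le-\eta\}$ is compact, and the oscillation of $U$ on a unit interval is at
most $\|U'\|_{L^2}$. \qed

\medskip
A \emph{wave invading $a^+$} is a nonconstant bounded solution on $\R$ with
$c>0$ and $U(+\infty)=a^+$. Such a wave has $H(+\infty)=0<H(-\infty)$, so its
limit set at $-\infty$ lies in $\K$. If $\K=\{a^-\}$, it solves
\eqref{problem}.

For the rest of this section $D=I$ and $c>0$ is fixed. Let $E_c(V,J)$ be the
action \eqref{action} restricted to an interval $J$, and set
\begin{equation}\label{value}
v(q):=c\,\inf\big\{E_c(V,(-\infty,0)):\ V\in[H^1_{\rm loc}(-\infty,0]]^N,\
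V(0)=q\big\}.
\end{equation}
We call a solution of \eqref{ode} \emph{calibrated} if $H=-v(U)$ identically.

\begin{lemma}\label{half}
\textbf{(The value function)} The function $v$ is continuous and
$-m\le v\le W$. The infimum in \eqref{value} is attained, and every minimizer
is a calibrated solution.
\end{lemma}

\pf{Lemma}{half} The bounds follow from $W\ge-m$ and from the competitor
$V\equiv q$. Since $W+m\ge0$, a sequence with bounded action and bounded end
values is bounded in $H^1_{\rm loc}$. By Fatou's lemma, the action is lower
semicontinuous along a weakly convergent subsequence. This gives a minimizer,
and also the lower semicontinuity of $v$. Adding $(\tilde q-q)\max\{1+x,0\}$ to
a minimizer gives upper semicontinuity.

A minimizer $V$ is a $C^2$ solution of \eqref{ode}, and by \eqref{energy}
\[
(e^{cx}H)'=-c\,e^{cx}\big\{\tfrac12|V'|^2+W(V)\big\}.
\]
Both $e^{cx}H$ and its derivative are integrable, so $e^{cx}H\to0$ at
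$-\infty$. Thus $-e^{cx}H(x)=cE_c(V,(-\infty,x))$. The right side equals
$e^{cx}v(V(x))$, because $V$ also minimizes on $(-\infty,x]$. \qed

\begin{lemma}\label{limitpt}
\textbf{(Limit points)} Let $e$ be a limit point at $-\infty$ of a bounded
calibrated solution. Then $v(e)=W(e)$. If $W$ is twice differentiable at $e$,
then $\la_1(e)\ge-c^2/4$.
\end{lemma}

\pf{Lemma}{limitpt} By Lemmas \ref{ends} and \ref{half},
$W(e)=-H(-\infty)=v(e)$. So the constant $e$ is a minimizer in \eqref{value}.
Let $\xi$ be a unit eigenvector for $\la_1(e)$ and $\psi\in
C_c^\infty(-\infty,0)$. The second variation in the direction
$e^{-cx/2}\psi\,\xi$ is
\[
\int\big\{(\psi')^2+(\la_1(e)+c^2/4)\psi^2\big\}dx\ \ge\ 0 .
\]
The claim follows by dilating $\psi$. \qed

\begin{lemma}\label{continue}
\textbf{(Continuation at the same speed)} Let $e\in\K$ be an isolated critical
point which is not a local minimum, and let $v(e)=W(e)$. Then there is a
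nonconstant bounded calibrated solution on $\R$ with $U(+\infty)=e$.
\end{lemma}

\pf{Lemma}{continue} Let $e$ be the only critical point in $\B(e,r)$. Choose
$q_n\to e$ with $W(q_n)<W(e)$, and let $V_n$ be a minimizer for $v(q_n)$. Its
energy satisfies $0<-W(e)<H_n(0)\le H_n\le m$. By Lemma \ref{ends}, $V_n$
approaches critical points below the level $W(e)$, so it leaves $\B(e,r)$. Let
$-T_n$ be the largest point at which $|V_n-e|=r$, and set $U_n=V_n(\cdot-T_n)$.

We have $\int|U_n'|^2\le m/c$ and $|U_n'|^2\le2(W(U_n)+m)$. Hence, along a
subsequence, $T_n\to T\in(0,\infty]$ and $U_n\to U$ in
$C^1_{\rm loc}(-\infty,T)$. The limit is a calibrated solution with
$|U(0)-e|=r$, $U([0,T))\subset\B(e,r)$ and $-W(e)\le H\le m$.

If $T=\infty$, then $U(+\infty)=e$ by Lemma \ref{ends}(i). If $T<\infty$, we
note that $|V_n'(0)|^2=2(W-v)(q_n)\to0$ and that $U_n''$ is uniformly bounded on
$[0,T_n]$. Thus $(U,U')\to(e,0)$ at $T$, and we extend $U$ by the constant $e$.
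In both cases $U$ is bounded by Lemma \ref{ends}(ii). \qed

\section{Determination of the Speed. Existence for Equal Diffusion}

Let $D=I$ and $\X:=\{V\in[H^1_{\rm loc}(\R)]^N:V(+\infty)=a^+\}$. By (H1),
$E_c$ is well defined on $\X$ with values in $(-\infty,+\infty]$. We set
\[
c^*:=\sup\big\{c>0:\ \inf\nolimits_\X E_c<0\big\}.
\]

\begin{theorem}\label{T1}
\textbf{(Existence, equal diffusion)} Let $D=I$ and assume (H1). Then
$0<c^*\le\sqrt{2m}/r_0$, and the following hold.

\noindent(i) There is a wave $U$ invading $a^+$ with speed $c^*$, and
$E_{c^*}(U)=\inf_\X E_{c^*}=0$.

\noindent(ii) If $W$ is twice differentiable at the points of
$\K\setminus\{a^-\}$ and \eqref{threshold} holds, then $(U,c^*)$ solves
\eqref{problem}.

\noindent(iii) If $\K$ is finite, there are critical points
$e_0=a^+,e_1,\dots,e_k$ with decreasing values of $W$, and solutions
$U_1,\dots,U_k$ of $U''+c^*U'=\nabla W(U)$ on $\R$, such that
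\[
U_j(+\infty)=e_{j-1},\qquad U_j(-\infty)=e_j,
\]
and $e_k\in\K$ is a local minimum. If $a^-$ is the only local minimum in $\K$,
then $e_k=a^-$.
\end{theorem}

\pf{Theorem}{T1} For $V(x)=Y(cx)$ we have
\[
cE_c(V)=I_c(Y):=\int_\R\Big\{\frac{c^2}2|Y'|^2+W(Y)\Big\}e^ydy,
\]
which is nondecreasing in $c$. Let $Y$ equal $a^-$ on $(-\infty,0]$, equal
$a^+$ on $[\tau,\infty)$, and be affine in between. Taking first $\tau$ and then
$c$ small gives $I_c(Y)<0$. So $c^*>0$.

Let $Y\in\X$ and $I_c(Y)<0$. Then $Y$ leaves $\B(a^+,r_0)$. Translations
preserve the sign of $I_c$, so we may normalize $Y$ by
\[
|Y(0)-a^+|=r_0,\qquad Y([0,\infty))\subset\B(a^+,r_0).
\]
Now $W(Y)+m\chi_{(-\infty,0)}\ge0$. With the Cauchy--Schwarz inequality this
gives
\begin{equation}\label{bound}
e^y|Y(y)-a^+|^2\le\int_\R|Y'|^2e^sds\le\frac{2m}{c^2}\qquad(y\in\R).
\end{equation}
At $y=0$ we obtain the upper bound for $c^*$. Moreover $I_{c^*}\ge0$ on $\X$,
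since $I_{c^*}(Y)<0$ would imply $I_c(Y)<0$ for some $c>c^*$.

(i) Take $c_n\uparrow c^*$ and normalized $Y_n$ with $I_{c_n}(Y_n)<0$. By
\eqref{bound}, a subsequence converges weakly in $H^1_{\rm loc}$ to some
$Y\in\X$ with $|Y(0)-a^+|=r_0$. Fatou's lemma gives $I_{c^*}(Y)\le0$. Thus
$U(x)=Y(c^*x)$ is a nonconstant minimizer of $E_{c^*}$ on $\X$ with zero
action. It minimizes on every half-line $(-\infty,x]$, so it is a calibrated
solution and $H\le m$. By Lemma \ref{ends}(i), $H(+\infty)=0$. Hence $H>0$ near
$-\infty$, and $U$ is bounded by Lemma \ref{ends}(ii).

(ii) The limit set of $U$ at $-\infty$ lies in $\K$. By Lemma \ref{limitpt} and
\eqref{threshold}, it contains no point other than $a^-$.

(iii) Limit sets are connected, so $U_1:=U$ has a limit $e_1\in\K$, and
$v(e_1)=W(e_1)$ by Lemma \ref{limitpt}. If $e_1$ is not a local minimum, Lemma
\ref{continue} gives $U_2$. Its limit $e_2$ at $-\infty$ satisfies
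$W(e_2)<W(e_1)$ by \eqref{energy}, and $v(e_2)=W(e_2)$. We repeat this step.
Since $\K$ is finite, the process ends at a local minimum. \qed

\begin{remark}
The hypotheses of the existence theorem in \cite{AK} imply (H1) and
$\K=\{a^-\}$, so \eqref{threshold} is void in that case. The speed is the same
as there, since the rescalings of $U$ connect $a^\pm$ and have $E_c<0$ for
$c<c^*$. The bound on $c^*$ shows that $\la_1(e)<-m/(2r_0^2)$ is an explicit
sufficient condition for \eqref{threshold}.
\end{remark}

\section{Removing the Assumption of Equal Diffusion}

In addition to (H1) we now assume
\[
\tag{H2}
\begin{array}{l}
W\in C^2(\R^N),\qquad W>0\ \text{ on }\B(a^+,r_0)\setminus\{a^+\},\\[2pt]
W(u)>0\ \text{ and }\ u\cdot\nabla W(u)\ge0\ \text{ for }|u|\ge R,
\text{ for some }R>0 .
\end{array}
\]
Then $|a^\pm|<R$, and $W(u)\ge\de$ for $|u|\ge R$ and some $\de>0$. We shall
also use the following weak form of the local monotonicity assumed in
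\cite{AK}:
\[
\tag{H3}
\K=\{a^-\},\qquad (u-a^-)\cdot\nabla W(u)\ge0\ \text{ for $u$ near $a^-$}.
\]

\begin{theorem}\label{T2}
\textbf{(Existence, arbitrary diffusion)} Let $D$ be symmetric and positive
definite, and assume (H1), (H2).

\noindent(a) Suppose that for some $h\in(0,m)$ no steady state has energy $h$.
Then there is a wave invading $a^+$. If $\K=\{a^-\}$, it solves
\eqref{problem}.

\noindent(b) Suppose that (H3) holds and that no nonconstant steady state tends
to $a^-$ at $-\infty$. Then \eqref{problem} has a solution.
\end{theorem}

The proof needs three lemmas. We work with \eqref{ode}, whose solutions are
now unique and depend continuously on the data and on $c$. In particular, $H$
is strictly decreasing along nonconstant solutions when $c>0$. A solution
cannot blow up while $H$ stays bounded, because $\int|U'|^2$ then stays bounded.

\begin{lemma}\label{apriori}
\textbf{(A priori bounds)} There is $c_1>0$ with the following property. Let
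$U$ solve \eqref{ode} on an interval on which $0\le H\le m$. If $U$ takes the
value $a^+$ and a value in $\{W<0\}$, then $c\le c_1$ and
$|U|\le R+m/(c\mu\sqrt{2\de})$.
\end{lemma}

\pf{Lemma}{apriori} Put $W^+=\max\{W,0\}$. From \eqref{energy} and $H\ge0$ we
get
\[
\int\sqrt{2W^+(U)}\,|U'|\,dx\le\int|U'|^2dx\le\frac m{c\mu}.
\]
The curve crosses the shell $r_0/2\le|u-a^+|\le r_0$, on which $W$ has a
positive minimum. This bounds $c$. The same inequality bounds the length of the
curve outside $\B(0,R)$. \qed

\begin{lemma}\label{escape}
\textbf{(No return at small speed)} There is $c_e>0$ with the following
property. Let $U$ solve \eqref{ode} with $0<c\le c_e$, and suppose that
\[
x_0<x_1,\qquad |U(x_0)|=R+1,\qquad |U(x_1)|\le R,\qquad H(x_1)\ge0 .
\]
Then $|U|>R$ and $U\cdot U'<0$ at all points $x\le x_0$ of the domain of $U$.
\end{lemma}

\pf{Lemma}{escape} Since $M$ is symmetric,
\begin{equation}\label{Lambda}
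\Lambda:=U\cdot U'+\frac c2MU\cdot U\quad\text{satisfies}\quad
\Lambda'=|U'|^2+U\cdot\nabla W(U).
\end{equation}
We may take $x_1$ to be the first point after $x_0$ at which $|U|=R$. Then
$\Lambda(x_1)\le c\nu R^2/2$. On $[x_0,x_1]$ we have
$\Lambda'\ge|U'|^2\ge\sqrt{2\de}\,|U'|$. Hence
$\Lambda(x_0)\le c\nu R^2/2-\sqrt{2\de}$, which is negative for small $c$. As we
go backwards from $x_0$, $\Lambda$ stays negative as long as $|U|\ge R$. But
$\Lambda<0$ implies $U\cdot U'<0$, so $|U|$ keeps growing. \qed

\begin{lemma}\label{compact}
\textbf{(Passage to the limit)} Let $U_n$ solve \eqref{ode} on an interval
$J_n$, with speed $c_n\ge c_0>0$ and energy $0\le H_n\le m$. Let
$U_n(0)=a^+$ and $U_n'(0)\to0$. Suppose that one of the following holds:

\noindent(i) $J_n=(-\infty,0]$ and $U_n$ enters $\{W<0\}$;

\noindent(ii) $J_n=[-T_n,0]$ and $(U_n,U_n')(-T_n)\to(a^-,0)$.

\noindent Then there is a wave invading $a^+$.
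\end{lemma}

\pf{Lemma}{compact} By Lemma \ref{apriori}, $c_n$ and $U_n$ are uniformly
bounded for large $n$, and then so are $U_n'$ and $U_n''$. Let $x_n<0$ be the
largest point at which $|U_n-a^+|=r_0$. Since $(a^\pm,0)$ are equilibria,
continuous dependence shows that the distance from $x_n$ to each finite end of
$J_n$ tends to infinity.

A subsequence of $U_n(x_n+\cdot)$ therefore converges to a bounded solution $U$
on $\R$ with speed $c\ge c_0$. It satisfies $H\ge0$, $|U(0)-a^+|=r_0$ and
$U([0,\infty))\subset\B(a^+,r_0)$. By Lemma \ref{ends}, its limit set at
$+\infty$ lies in $\{W\le0\}\cap\B(a^+,r_0)=\{a^+\}$. \qed

\pf{Theorem}{T2} We write $\simeq$ for homotopy of maps from a sphere
$S^{N-1}$ into $\R^N\setminus\{0\}$. The inclusion of a sphere centred at $0$ is
not homotopic to a constant.

\step{(a) Shooting backwards from $a^+$.} We first choose $c_0\in(0,c_e]$ such
that no solution with $c=c_0$ passes from energy $h$ to energy $h/2$ inside
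$\B(0,R+1)$. If this were impossible, there would be such solutions with
$c_n\to0$. Along them $|H'|\le Cc_n$, so the passage takes a time tending to
infinity. In the limit we would get a bounded solution of $V''=\nabla W(V)$ on a
half-line, with energy $h$. A limit of its translates would be a steady state of
energy $h$, contrary to the assumption.

For $0<|p|^2\le2(m+1)$, solve \eqref{ode} for $x\le0$ with $U(0)=a^+$ and
$U'(0)=p$. Call $(p,c)$ \emph{captured} if $H$ never reaches $m+1$. In that
case $U$ is defined on $(-\infty,0]$ and approaches $\K$, by Lemma \ref{ends}.
Hence $H\le m$, and $c\le c_1$ by Lemma \ref{apriori}. If $(p,c)$ is not
captured, then $H(-T)=m+1$ for a unique $T\ge0$, which depends continuously on
$(p,c)$. We then set
\[
\Phi_c(p):=U'(-T),\qquad\text{so that}\quad|\Phi_c(p)|^2\ge2 .
\]

Fix $\e>0$ with $\e^2<h$. We claim that some $(p,c)$ with $|p|=\e$ and
$c\ge c_0$ is captured. Suppose not. Then the maps $\Phi_c$, $c\ge c_0$, are
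homotopic to each other on the sphere $|p|=\e$.

For $c>c_1$ no pair is captured, so we may increase $|p|^2$ to $2(m+1)$. There
$T=0$ and $\Phi_c(p)=p$. Thus $\Phi_c$ is not homotopic to a constant.

For $c=c_0$, each solution reaches $|U|=R+1$ at some $x_0<0$ with
$H(x_0)\le h$. By Lemma \ref{escape}, $U(-T)\cdot U'(-T)<0$ and $|U(-T)|>R$.
Therefore
\[
\Phi_{c_0}\simeq-U(-T)\simeq a^--U(-T).
\]
Moreover $U$ never equals $a^-$ on $[-T,0]$. Indeed $|U|>R$ on $[-T,x_0]$, and
$W(U)\ge-H\ge-h>-m$ on $[x_0,0]$. So $a^--U(-tT)$, $0\le t\le1$, is a homotopy
to the constant $a^--a^+$. This contradiction proves the claim. We let $\e\to0$
and apply Lemma \ref{compact}(i).

\step{(b) Shooting forwards from $a^-$.} For small $\e>0$ and $|\xi|=1$, solve
\eqref{ode} for $x\ge0$ with
\[
U(0)=a^-+\e\xi,\qquad U'(0)=0 .
\]
Then $\e<H(0)<m$. If $H$ stayed above $\e$, Lemma \ref{ends} would give a
critical point with $-m<W<0$, which (H3) excludes. So $H(T)=\e$ for a unique
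$T>0$, which depends continuously on $(\xi,c)$. Set $\Psi_c(\xi):=U(T)$. Since
$W(U)\ge-H>-m$, the solution never equals $a^-$. The homotopy $U(tT)$ thus gives
\begin{equation}\label{wind}
\Psi_c-a^-\simeq\e\xi\qquad\text{for every }c>0 .
\end{equation}
For $c>c_1$ the solution never equals $a^+$ on $[0,T]$, by Lemma
\ref{apriori}. The same homotopy then gives $\Psi_c-a^+\simeq a^--a^++\e\xi$,
which is homotopic to a constant.

We claim that there is $c_0>0$ such that $|\Psi_{c_0}|>R$ for all small $\e$.
Otherwise there are $c_n\to0$, $\e_n\to0$ and corresponding solutions with
$|U_n(T_n)|\le R$. By Lemma \ref{escape}, $|U_n|<R+1$ on $[0,T_n]$. In
particular $|H_n'|\le Cc_n$ there.

Choose $\rho>0$ such that $W<-m/2$ and $(u-a^-)\cdot\nabla W\ge0$ on
$\B(a^-,\rho)$. Let $x_n<T_n$ be the first point at which $|U_n-a^-|=\rho$. By
continuous dependence, $x_n\to\infty$. Formula \eqref{Lambda}, with $U-a^-$ in
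place of $U$, gives $\int_0^{x_n}|U_n'|^2\le C$. Hence $H_n(x_n)\to m$, and so
$T_n-x_n\to\infty$. A subsequence of $U_n(x_n+\cdot)$ converges to a steady
state $V$ with
\[
H=m,\qquad|V(0)-a^-|=\rho,\qquad\int_{-\infty}^0|V'|^2dx\le C .
\]
As $V''$ is bounded, $|V'|^2=2(W(V)+m)\to0$ at $-\infty$. So $V(-\infty)=a^-$,
contrary to the assumption. The claim is proved.

By the claim and \eqref{wind}, $\Psi_{c_0}-a^+\simeq\Psi_{c_0}-a^-\simeq\e\xi$.
Comparing with large $c$, we see that $\Psi_c(\xi)=a^+$ for some $\xi$ and some
$c\ge c_0$. For this solution $|U'(T)|^2=2\e$. We translate $T$ to $0$, let
$\e\to0$ and apply Lemma \ref{compact}(ii). \qed

\begin{corollary}\label{virial}
\textbf{(A condition independent of $D$)} Assume (H1)--(H3) and
\[
2\big(W(u)+m\big)+(u-a^-)\cdot\nabla W(u)\ge0\qquad\text{for all }u .
\]
Then \eqref{problem} has a solution for every symmetric positive definite $D$.
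\end{corollary}

\pf{Corollary}{virial} We use the form \eqref{ode}. A steady state with
$V(-\infty)=a^-$ has energy $m$, so
\[
\tfrac12\big(|V-a^-|^2\big)''=2(W(V)+m)+(V-a^-)\cdot\nabla W(V)\ge0 .
\]
A bounded convex function on $\R$ is constant. Thus $V\equiv a^-$, and Theorem
\ref{T2}(b) applies. \qed

\medskip
The condition says that $r^2\big(W(a^-+r\xi)+m\big)$ is nondecreasing in $r$.
Unlike radial monotonicity of $W$ itself, it leaves room for the second well.

\section{Extensions. Bistable Systems with Two Components}

A steady state $V$ is \emph{stable} if the linearization of \eqref{pde} at $V$
has no positive spectrum, that is, if
\[
\int_\R\big\{D\phi'\cdot\phi'+\nabla^2W(V)\phi\cdot\phi\big\}dx\ge0
\qquad\text{for all }\phi\in[C_c^\infty(\R)]^N .
\]

\begin{theorem}\label{T3}
\textbf{(Existence, two components)} Let $N=2$ and let $D$ be symmetric and
positive definite. Let $W\in C^\infty(\R^2)$ satisfy (H1)--(H3). If
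\eqref{pde} has no stable nonconstant steady state, then \eqref{problem} has a
solution.
\end{theorem}

The proof uses totally convex sets, as in Cheeger--Gromoll \cite{CG} and
Bangert \cite{Ba}. For a related use of the absence of closed geodesics on a
surface see \cite{BGL}.

\pf{Theorem}{T3} We use the form \eqref{ode}. If \eqref{problem} has no
solution, Theorem \ref{T2}(b) gives a nonconstant steady state $V_0$ of energy
$m$. We construct a stable one.

Equip $\Omega=\R^2\setminus\{a^-\}$ with the metric $g=2(W+m)|du|^2$. By the
Maupertuis principle, its geodesics are, up to parametrization, the nonconstant
solutions of $V''=\nabla W(V)$ with energy $m$. By uniqueness, these solutions
never reach $a^-$. Call a compact set in $\R^2$ \emph{totally convex} if it
contains every geodesic segment whose endpoints it contains. Large balls
$\B(0,R')$ are totally convex, because $(|V|^2)''>0$ wherever $|V|\ge R$. Let $C$
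be the intersection of all totally convex sets containing $V_0(\R)$. It is the
smallest such set.

\step{Step 1.} \emph{Every $q\in C\cap\Omega$ lies strictly inside a geodesic
segment contained in $C$.}

Let $B$ be a small closed geodesic disc centred at $q$. Any two points of $B$
are joined by exactly one geodesic segment in $B$, and every geodesic leaves $B$
in both directions. Put $S=C\cap\partial B$.

Suppose that $S$ lies strictly on one side of a diameter. Moving the ends of
the diameter slightly to that side gives a geodesic chord $\ell$ which separates
$q$ from $S$. Let $Q$ be the component of $B\setminus\ell$ that contains $q$.
Since $Q$ misses $S$, the set $C\setminus Q$ is compact. A geodesic running in
$C$ can enter and leave $Q$ only through $\ell$. If it did both, then by
uniqueness in $B$ it would run along $\ell$, which is absurd. Hence
$C\setminus Q$ is totally convex and contains $V_0(\R)$. This contradicts the
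minimality of $C$.

So $S$ contains either both ends of a diameter, and we are done, or three points
$q_1,q_2,q_3$ whose directions from $q$ positively span the plane. In the second
case the segment $q_1q_2$ stays in the sector between the radii to $q_1$ and
$q_2$, and it misses $q$. It therefore crosses the radius opposite to $q_3$ at a
point $q_4\ne q$. The segment $q_4q_3$ lies in $C$ and passes through $q$.

\step{Step 2.} \emph{Some steady state $V$ of energy $m$ lies in
$\partial C\cap\Omega$ and has no conjugate points.}

We use the following consequence of total convexity.

\smallskip
\noindent(P) Let $V$ be a geodesic with $V(t_1)\in C$. Suppose that all
geodesics leaving $V(t_1)$ in nearby directions meet $C$ again at parameters
close to $t_2$. Then $V(t)$ is an interior point of $C$ for every $t$ strictly
between $t_1$ and $t_2$ which is not conjugate to $t_1$.

\smallskip
\noindent Indeed, these geodesic segments lie in $C$ and fill a neighbourhood of
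$V(t)$.

Pick $q\in\partial C\cap\Omega$ and, by Step 1, a geodesic $V$ with $V(0)=q$
which stays in $C$ near $0$. We parametrize it as a solution of
$V''=\nabla W(V)$. Let $J\ni0$ be the maximal interval with $V(J)\subset C$. The
set of $t\in\operatorname{int}J$ with $V(t)\in\operatorname{int}C$ is open. It is
also closed in $\operatorname{int}J$, by (P) applied to short segments. As it
does not contain $0$, it is empty. Thus $V(J)\subset\partial C$.

Suppose that $J$ has a finite endpoint $t_2$. Step 1 gives a segment in $C$
passing through $V(t_2)$. It is transversal to $V$, since otherwise $J$ could be
enlarged. Then (P), with $t_1\in J$ close to $t_2$, contradicts
$V(J)\subset\partial C$. So $J=\R$.

Suppose that $t_2$ is the first point conjugate to some $t_1$. The normal Jacobi
field vanishing at $t_1$ changes sign at $t_2$. Hence all nearby geodesics from
$V(t_1)$ meet the curve $V(\R)\subset C$ near $t_2$, and (P) gives the same
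contradiction.

\step{Step 3.} Since $V$ has no conjugate points, the second variation of
$g$-length is nonnegative on every compact arc of $V$. For every curve $Y$,
\[
\tfrac12|Y'|^2+W(Y)+m\ \ge\ \sqrt{2(W(Y)+m)}\;|Y'|,
\]
with equality for $Y=V$. Therefore the second variation of
$\int\{\frac12|Y'|^2+W(Y)\}$ at $V$ is nonnegative as well. So $V$ is a stable
nonconstant steady state, contrary to the assumption. \qed

\section{Appendix}

\noindent\textbf{On the optimality of the assumptions.} We first show that the
constant in \eqref{threshold} is sharp. The example forces every wave onto a
line, where it is blocked as in the scalar theory of \cite{FM}.

\begin{proposition}\label{sharp}
\textbf{(Two minima without a wave)} Let $D=I$, $N\ge2$ and $0<\theta<1$. There
is a smooth Morse function $W$, tending to $+\infty$ at infinity and having
exactly two local minima $a^\pm$, such that
\[
\la_1(e)<-\tfrac\theta4(c^*)^2\qquad\text{for all }e\in\K\setminus\{a^-\},
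\]
and such that \eqref{problem} has no solution for any $c$.
\end{proposition}

\pf{Proposition}{sharp} It suffices to treat $N=2$. For $N>2$ we add
$u_3^2+\dots+u_N^2$ to $W$; the extra components of a bounded solution then
vanish.

\step{1. The potential.} Choose a smooth function $P$ with $P=0$ on
$(-\infty,3]$, $P>0$ on $(3,6)$ and $P(t)=2(6-t)$ for $t\ge5$. We require that
$1+P'$ have exactly one zero $b$, which is simple and lies in $(4,5)$. Set
\[
\varphi(t)=\int_6^tP\le0,\qquad F=\varphi+\tfrac12P^2,\qquad
\text{so that}\quad F'=P(1+P').
\]
Thus $F$ is a negative constant on $(-\infty,3]$, increases to a nondegenerate
maximum at $b$, decreases on $(b,6)$, and equals $(t-6)^2$ for $t\ge5$.

Fix $\eta\in(0,\frac12)$ with $1-4\eta^2>\theta$. Choose smooth functions $f,g$
such that
\[
g(t)=(t+\eta)^2-1,\qquad f'(t)=A(t+2)(t^2-\de^2)\qquad\text{for }t\le1 .
\]
For $t\ge1$ we require that $g$ be nondecreasing and constant on $[2,\infty)$,
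that $f'>0$ on $[1,4)$, and that $f=0$ on $[4,\infty)$. The constants $A>0$ and
$\de\in(0,\eta)$ are chosen so that
\begin{equation}\label{fg}
f'>\tfrac12gg'\qquad\text{on }\{g\le0\}=[-1-\eta,1-\eta].
\end{equation}
This is possible because $gg'<0$ at $0$: the inequality holds for $\de=0$ and
large $A$, and it persists for small $\de$. For small $\e>0$ let
\[
W(u_1,u_2)=F(u_1)+\e f(u_1)+\frac18g(u_1)u_2^2+\frac{u_2^4}{64\e}.
\]
This function tends to $+\infty$ at infinity. If $W_{u_2}=0$ and $u_2\ne0$, then
$u_2^2=-4\e g(u_1)$, and so $W_{u_1}=\e(f'-\frac12gg')>0$ by \eqref{fg}. Hence the
critical points are $(t,0)$ with $t\in\{-2,-\de,\de,b,6\}$. All are
nondegenerate. The only local minima are $a^-=(-2,0)$ and $a^+=(6,0)$. Also
$\K=\{a^-,(\pm\de,0)\}$, and
\begin{equation}\label{la1}
\la_1(\pm\de,0)\le\tfrac14g(\pm\de)\le-\tfrac14(1-4\eta^2).
\end{equation}

\step{2. The speed $c^*$.} We have $W\ge F(u_1)$ for $u_1\ge4$. For $u_1\le4$ we
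have $W\ge F(u_1)-C\e$ and $\varphi(u_1)\le\varphi(4)<0$. So there is $K$,
independent of $\e$, such that $W\ge c\,\varphi(u_1)+\frac12P(u_1)^2$ whenever
$c\ge1+K\e$. For such $c$ and for $V=(v_1,v_2)\in\X$,
\[
e^{cx}\big\{\tfrac12|V'|^2+W(V)\big\}\ge\big(e^{cx}\varphi(v_1)\big)'.
\]
If $E_c(V)<\infty$, then $e^{cx}|V-a^+|^2\to0$ at $+\infty$ by the
Cauchy--Schwarz inequality. Since $\varphi\le0$, integration gives
$E_c(V)\ge0$. Thus $c^*\le1+K\e$. Together with \eqref{la1}, this proves the
stated inequality for small $\e$.

\step{3. Every solution has $c\ge1$.} Let $(u_1,u_2)$ solve \eqref{problem}. By
\eqref{energy}, $c$ is necessarily positive. Let $x_1$ be the last point at which
$u_1=3$. For $x\ge x_1$ the first equation decouples:
\[
u_1''+cu_1'=F_\e'(u_1),\qquad F_\e:=F+\e f\le F\ \text{ on }[3,\infty).
\]
Hence $\frac12(u_1')^2-F_\e(u_1)=c\int_x^\infty(u_1')^2>0$. At a zero of $u_1'$
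we therefore have $F_\e(u_1)<0$, so $3\le u_1<b$ and $u_1''>0$. Since
$u_1'(x_1)\ge0$, it follows that $u_1'>0$ on $(x_1,\infty)$. Writing
$u_1'=Q(u_1)$, we have on $[3,6)$
\[
\tfrac12Q(t)^2=F_\e(t)+c\int_t^6Q,\qquad\tfrac12P(t)^2=F(t)+\int_t^6P .
\]
Suppose $c<1$. On $[5,6)$ the equation is linear, and $Q(t)=\la(6-t)$ with
$\la=\frac12(c+\sqrt{c^2+8})<2$. So $Q<P$ there, while $Q(3)\ge0=P(3)$. At the
largest $t\in[3,6)$ with $Q(t)=P(t)$, the two identities contradict each other.

\step{4. No solution has $c\ge1$.} We use the following fact. Let $y$ be bounded
near $-\infty$ and solve $y''+cy'=k(x)y$ on $(-\infty,x_0)$, where
$x_0\le+\infty$ and $k\ge-c^2/4$. If $e^{cx/2}y\to0$ at $x_0$, then $y\equiv0$.
Indeed, $Z=e^{cx/2}y$ solves $Z''=(k+c^2/4)Z$. So $Z^2$ is convex and vanishes at
both ends.

For $y=u_2$ we have $k=\frac14g(u_1)+u_2^2/(16\e)\ge-\frac14$. For large $x$ we
have $k>0$, so $|u_2|\le Ce^{-cx}$ by the maximum principle. Hence
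$u_2\equiv0$.

Now let $x_0$ be the first point at which $u_1=-\de$, and put $y=u_1+\de$. On
$(-\infty,x_0)$ we have
\[
k=\e A(u_1+2)(u_1-\de)\ge-\e A(1+\de/2)^2\ge-\tfrac14
\]
for small $\e$. Thus $y\equiv0$, which contradicts $u_1(-\infty)=-2$. \qed

\medskip
Next we show that the hypothesis on steady states in Theorem \ref{T2}(a) cannot
be dropped, however close $D$ is to the identity. For scalar $D$ it is not
needed, by Theorem \ref{T1}(i). The mechanism is modelled on the Walker
breakdown of magnetic domain walls \cite{SW}. As in \cite{JR}, we perturb the
potential near the invading state.

\begin{proposition}\label{walker}
\textbf{(Unequal diffusion without a wave)} On $\R^4=\mathbb C^2$ let
$D(w_1,w_2)=(d_1w_1,d_2w_2)$, with $d_1,d_2>0$ and $d_1\ne d_2$. There is
$W\in C^3(\R^4)$ satisfying (H1), (H2), with a nondegenerate minimum $a^+=0$ and
with $\K$ a circle of global minima, such that no wave invades $a^+$.
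\end{proposition}

\pf{Proposition}{walker} Call a function invariant if it is unchanged under
$u\mapsto e^{i\vartheta}u$. Let $a^-=(1,1)$, let $\Gamma$ be its orbit, and let
$\mathcal O=\{\dist(\cdot,\Gamma)\le\frac12\}$. Choose a smooth invariant $W_0$
which equals $\dist(\cdot,\Gamma)^2-\frac1{16}$ on $\mathcal O$, equals $|u|^2$
near $0$ and near infinity, and is positive outside $\mathcal O\cup\{0\}$. Let
$\mathcal G$ be the separable Banach space of invariant $C^3$ functions which are
supported in $\mathcal O$ and have zero gradient on $\Gamma$.

Let $G$ lie in a small open ball $\mathcal U\subset\mathcal G$ about $0$. Then
$W=W_0+G$ satisfies (H1) and (H2), $\K=\Gamma$, and
$\{W<0\}\subset\mathcal O$. The matrix $A=\nabla^2W(a^-)$ is nonnegative with
kernel $\R ia^-$. By Lemma \ref{apriori}, all waves invading $0$ have speed less
than some $c_2$ independent of $G$.

\step{1. The Fredholm setting.} The eigenvalues of the linearized equation at
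$a^-$ are the roots of $\det(\la^2D+c\la I-A)$. They are real because $A\ge0$.
The matrix is strictly increasing in $\la\ge0$. Hence $0$ is a simple
eigenvalue, and there are three positive ones, all semisimple. These exceed some
$\gamma>0$, uniformly for $c<c_2$ and $G\in\mathcal U$.

So $\Gamma$ is a normally hyperbolic circle of equilibria. A wave invading $0$
therefore converges at $-\infty$ to a point of $\Gamma$, which after a rotation
is $a^-$. Moreover, for some positive eigenvalue $\la$ with eigenvector $\xi$,
\begin{equation}\label{asym}
U-a^-=e^{\la x}(\xi+o(1)),\qquad U'=\la e^{\la x}(\xi+o(1))\qquad(x\to-\infty).
\end{equation}

Fix a smooth $U_0$ equal to $a^-$ near $-\infty$ and to $0$ near $+\infty$. Let
$H^2_\gamma$, $L^2_\gamma$ be the spaces of functions whose product with
$1+e^{-\gamma x}$ lies in $H^2$, $L^2$. Up to rotation, the waves invading $0$
are the zeros of the $C^1$ map
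\[
\mathcal F:(U_0+H^2_\gamma)\times(0,c_2)\times\mathcal U\to L^2_\gamma,\qquad
\mathcal F(U,c,G)=DU''+cU'-\nabla W(U).
\]
There are three admissible decaying modes at $-\infty$ and four at $+\infty$, in
a phase space of dimension eight. By Palmer's theorem \cite{Pa},
$\partial_U\mathcal F$ is Fredholm of index $3+4-8=-1$. So
$\partial_{(U,c)}\mathcal F$ has index $0$.

We show below that the full derivative of $\mathcal F$ is onto at every zero.
By the Sard--Smale theorem \cite{Sm}, there is then a residual set of $G$ for
which $\partial_{(U,c)}\mathcal F$ is onto, hence injective, at every zero of
$\mathcal F(\cdot,\cdot,G)$. But $(U',0)$ always lies in its kernel. So for such
$G$ there are no zeros, which proves the proposition.

\step{2. The cokernel is tangent to the orbits.} At a zero, the range of the
full derivative is closed. Let $\psi$ annihilate it. Then
$\psi\in L^2(0,\infty)$,
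\begin{equation}\label{adj}
D\psi''-c\psi'=\nabla^2W(U)\psi,\qquad
\int_\R\psi\cdot\nabla\tilde G(U)\,dx=0\quad\text{for all }\tilde G\in\mathcal G .
\end{equation}
Since $A\xi\cdot\xi=\la^2D\xi\cdot\xi+c\la|\xi|^2>0$, formula \eqref{asym} shows
that $W(U)'>0$ on some half-line $(-\infty,x_0]$. For $x\ge x_0$ we have
$W(U)\ge-H(x_0)>-m$. Choose $x_1<x_0$ with $\omega:=W(U(x_1))<-H(x_0)$. Then
$W(U)$ maps $(-\infty,x_1)$ diffeomorphically onto $(-m,\omega)$, and takes these
values nowhere else.

Take $\tilde G=\chi(W)$, where $\chi'\in C_c^\infty(-m,\omega)$ and $\chi=0$ on
$[\omega,\infty)$. This gives $\psi\cdot\nabla W(U)=0$ on $(-\infty,x_1)$. Next
take $\tilde G=\chi(W)\zeta$, where $\chi\in C_c^\infty(-m,\omega)$ and $\zeta$
is any smooth invariant function. This gives $\psi\cdot\nabla\zeta(U)=0$ on the
same interval. The vectors $\nabla\zeta(u)$ span $(iu)^\perp$ when $u\neq0$.
Hence $\psi=\alpha\,iU$ on $(-\infty,x_1)$, with a real function $\alpha$.

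\step{3. The cokernel is trivial.} By invariance, $\phi=iU$ solves
$D\phi''+c\phi'=\nabla^2W(U)\phi$. Write $U=(w_1,w_2)$ and
$\beta_k=d_k\alpha'-c\alpha$. Substituting $\psi=\alpha\phi$ in \eqref{adj} gives
\[
(\beta_kw_k^2)'=0,\qquad k=1,2 .
\]
As $w_k\to1$ at $-\infty$, the $\beta_k$ have limits $b_k$. Because
$d_1\ne d_2$, both $\alpha$ and $\alpha'$ then have limits. So $\alpha'\to0$ and
$b_1=b_2$.

On the other hand, $D\phi'\cdot\psi-D\phi\cdot\psi'+c\,\phi\cdot\psi$ is constant
on $\R$, and it tends to $0$ at $+\infty$. On $(-\infty,x_1)$ it equals
$-\beta_1|w_1|^2-\beta_2|w_2|^2$. Hence $b_1+b_2=0$, and so $b_1=b_2=0$. It
follows that $\beta_1=\beta_2=0$ near $-\infty$. Using $d_1\ne d_2$ once more, we
get $\alpha=0$ there, and thus $\psi\equiv0$. \qed

\begin{thebibliography}{99}

\bibitem{AK} N. D. Alikakos, N. I. Katzourakis, \emph{Heteroclinic travelling
waves of gradient diffusion systems}, Trans. Amer. Math. Soc. 363 (2011),
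1365--1397; arXiv:0712.2800.

\bibitem{Ba} V. Bangert, \emph{Closed geodesics on complete surfaces}, Math.
Ann. 251 (1980), 83--96.

\bibitem{BGL} S. Betel\'u, R. Gulliver, W. Littman, \emph{Boundary control of
PDEs via curvature flows: the view from the boundary, II}, Appl. Math. Optim.
46 (2002), 167--178.

\bibitem{CG} J. Cheeger, D. Gromoll, \emph{On the structure of complete
manifolds of nonnegative curvature}, Ann. of Math. 96 (1972), 413--443.

\bibitem{CL} X. Chen, Z. Liang, \emph{Existence of traveling waves for vector
valued gradient flows}, arXiv:2506.06647.

\bibitem{FM} P. C. Fife, J. B. McLeod, \emph{The approach of solutions of
nonlinear diffusion equations to travelling front solutions}, Arch. Rational
Mech. Anal. 65 (1977), 335--361.

\bibitem{JP} M. A. Jendoubi, P. Pol\'a\v cik, \emph{Non-stabilizing solutions
of semilinear hyperbolic and elliptic equations with damping}, Proc. Roy. Soc.
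Edinburgh Sect. A 133 (2003), 1137--1153.

\bibitem{JR} R. Joly, E. Risler, \emph{Generic transversality of travelling
fronts, standing fronts, and standing pulses for parabolic gradient systems},
arXiv:2301.02095.

\bibitem{LMN} M. Lucia, C. B. Muratov, M. Novaga, \emph{Existence of traveling
waves of invasion for Ginzburg--Landau-type problems in infinite cylinders},
Arch. Ration. Mech. Anal. 188 (2008), 475--508.

\bibitem{Mi} K. Mischaikow, \emph{Classification of traveling wave solutions of
reaction-diffusion systems}, Report 86-5, Lefschetz Center for Dynamical
Systems, Brown University, 1985.

\bibitem{Mu} C. B. Muratov, \emph{A global variational structure and
propagation of disturbances in reaction-diffusion systems of gradient type},
Discrete Contin. Dyn. Syst. Ser. B 4 (2004), 867--892.

\bibitem{OR} R. Oliver-Bonafoux, E. Risler, \emph{Existence of a pulled or
pushed travelling front invading a critical point for parabolic gradient
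systems}, arXiv:2312.10427.

\bibitem{Pa} K. J. Palmer, \emph{Exponential dichotomies and transversal
homoclinic points}, J. Differential Equations 55 (1984), 225--256.

\bibitem{Re} J. F. Reineck, \emph{Travelling wave solutions to a gradient
system}, Trans. Amer. Math. Soc. 307 (1988), 535--544.

\bibitem{R1} E. Risler, \emph{Global convergence toward traveling fronts in
nonlinear parabolic systems with a gradient structure}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 25 (2008), 381--424.

\bibitem{R2} E. Risler, \emph{Global behaviour of bistable solutions for
gradient systems in one unbounded spatial dimension}, arXiv:1604.02002.

\bibitem{SW} N. L. Schryer, L. R. Walker, \emph{The motion of $180^\circ$ domain
walls in uniform dc magnetic fields}, J. Appl. Phys. 45 (1974), 5406--5421.

\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem},
Amer. J. Math. 87 (1965), 861--866.

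\bibitem{Te} D. Terman, \emph{Traveling wave solutions of a gradient system:
solutions with a prescribed winding number. I}, Trans. Amer. Math. Soc. 308
(1988), 369--389.

\bibitem{V} A. I. Volpert, V. A. Volpert, V. A. Volpert, \emph{Traveling Wave
Solutions of Parabolic Systems}, Transl. Math. Monogr. 140, Amer. Math. Soc.,
1994.

\end{thebibliography}

\end{document}
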